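\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{H\"older roughness and the correlation dimension\\ of delay reconstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.86\textwidth}
We prove that every signal whose oscillation on short intervals $J$ is
comparable to $|J|^{\alpha}$ has correlation dimension at least
$1/\alpha-C/k$ in $k$ delay coordinates, for almost every lag. The rate $1/k$
is optimal, and on a bounded record the limit is exactly $1/\alpha$. The same
limit holds for the pointwise dimension of every nonconstant continuous
self-similar process with stationary increments.
\end{minipage}
\end{center}
\bigskip

Since the work of Lorenz [1] and of Ruelle and Takens [2], an irregular time
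series has been read as the possible trace of a strange attractor. The usual
test is that of Grassberger and Procaccia [3]. A continuous signal
$f:\R\to\R^d$ is first unfolded in delay coordinates [4],
\begin{equation}
F(t)=\big(f(t),f(t+\tau),\dots,f(t+(k-1)\tau)\big),
\end{equation}
where $k$ is the embedding dimension and $\tau>0$ is the lag. When a record $I$
is sampled more and more finely, the fraction of pairs of delay vectors closer
than $r$ becomes the correlation integral
\begin{equation}
c(r)=\frac1{|I|}\int_I\mu(t,r)\,dt,\qquad
\mu(t,r)=\frac1{|I|}\,\big|\{t'\in I:|F(t')-F(t)|<r\}\big| .
\end{equation}
Here $|\cdot|$ denotes the maximum norm of a vector and the Lebesgue measure of
a set. The lower and upper correlation dimensions are
\begin{equation}
\underline\nu_k=\liminf_{r\to0}\frac{\ln c(r)}{\ln r},\qquad
\overline\nu_k=\limsup_{r\to0}\frac{\ln c(r)}{\ln r}.
\end{equation}
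For the \emph{infinite record} we let $c(r)$ be the lower limit of (2) for
$I=[0,T]$ as $T\to\infty$. If the time averages of $F$ converge weakly to a
probability measure, the natural measure of the attractor, then the correlation
integral of that measure is at most this $c(r)$, because the condition
$|x-y|<r$ is open. A lower bound for the infinite record is therefore a lower
bound for the attractor.

Bellazzini [5] proposed that an $\alpha$-H\"older signal always has correlation
dimension at least $1/\alpha$. His argument is that close times give close
values, so that $c(r)\ge \mathrm{const}\cdot r^{1/\alpha}$ on a bounded record.
Since $\ln r<0$, this actually proves the opposite inequality,
\begin{equation}\label{upper}
\overline\nu_k\le 1/\alpha .
\end{equation}
A lower bound needs further hypotheses: constants are H\"older continuous, and
a scalar signal without delays has dimension at most one.

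The known lower bounds mostly rely on randomness in the signal. Osborne and
Provenzale [6] observed that Fourier series with random phases and a power-law
spectrum have a correlation dimension which saturates, as $k$ grows, at the
reciprocal of their scaling exponent. Theiler [7] traced this to pairs that are
close in time. For fractional Brownian motion in $\R^d$ the value
$\min(d,1/\alpha)$ is a theorem [8,9]. Maximal dimension, or regularity of the
occupation measure, is also known for almost every function in the sense of
prevalence, both smooth [10,11] and H\"older [12--14]. Such results do not apply
to a prescribed signal. Results on individual functions, such as [15], use the
exact form of a special series. Under oscillation bounds alone, Przytycki and
Urba\'nski [16] showed that the graph has Hausdorff dimension greater than one,
but it need not have the expected dimension $2-\alpha$.

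The aim of this paper is to show that delay coordinates recover the value
$1/\alpha$ from oscillation bounds alone. We know of no earlier result of this
kind. Write $\osc_Jf$ for the diameter of $f(J)$. We call $f$ \emph{uniformly
rough} with exponent $\alpha\in(0,1)$ if there are $a,A,\ell_*>0$ such that
\begin{equation}\label{rough}
a|J|^\alpha\le\osc_Jf\le A|J|^\alpha
\qquad\text{for all intervals $J$ with }|J|\le\ell_* .
\end{equation}
The following proposition is our main result.

\bigskip\noindent
\textbf{Proposition 1}\quad\emph{Let $f$ satisfy \eqref{rough}. There is a
constant $C$, depending only on $\alpha$ and $A/a$, such that for every $k$ and
almost every lag $\tau$ we have, on every bounded record,
\begin{equation}\label{main}
\frac1\alpha-\frac Ck\le\underline\nu_k\le\overline\nu_k\le\frac1\alpha .
\end{equation}
The first inequality also holds for the infinite record.}

\bigskip\noindent
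Proof. The last inequality is \eqref{upper}. For the first, we show that at most
time scales some coordinate of $F$ separates $t$ from all its neighbours at that
scale, and that the remaining scales create few close pairs. Steps 1--3 hold for
every continuous $f$ and will be used again in Proposition 3. The index $i$ runs
over $0,\dots,k-1$. A \emph{box of side $w$} is a rectangle
$[t_0,t_0+w)\times[\tau_0,\tau_0+w/k)$ in the $(t,\tau)$ plane.

\medskip
\emph{Step 1: progressions rarely avoid a well spread set.}
Let $\ell>0$ and $0<\epsilon\le1$. Let $U,H\subset\R$ be open sets with
$|H\cap[x-\ell,x+\ell]|\ge\epsilon\ell$ for all $x\in U$. Let $E$ be the set of
pairs $(t,\tau)$ such that $t+i\tau\notin H$ for all $i$, and $t+i\tau\in U$ for
at least $k/2$ indices $i$. We claim that for every box $R$ of side $w$
\begin{equation}\label{avoid}
|E\cap R|\le C_0\,\epsilon^{-2}\Big(\frac\ell w+\frac1k\Big)|R| ,
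\end{equation}
where $C_0$ denotes absolute constants.

Let $D$ run over the intervals $[n\ell,(n+1)\ell)$, $n\in\mathbf Z$, that meet
$U$, and let $3D$ be the union of $D$ and its two neighbours. Then
$|H\cap3D|\ge\epsilon\ell$. Put
\[
g=\sum_D\Big(\one_D-\frac{\ell}{|H\cap3D|}\,\one_{H\cap3D}\Big).
\]
Each term has integral zero and each point lies in at most three sets $3D$.
Hence $|g|\le3/\epsilon$, and $g$ has a primitive bounded by $3\ell$. Moreover
$g\ge0$ off $H$ and $g=1$ on $U\setminus H$. Therefore
$\sum_ig(t+i\tau)\ge k/2$ on $E$.

Write $t=t_0+wx$ and $\tau=\tau_0+wy/k$, so that $R$ becomes the unit square.
Then $g(t+i\tau)=G_i'(x+\theta_iy)$, where $\theta_i=i/k$ and
$|G_i|\le3\ell/w$. Fix a smooth $\psi\ge0$ of compact support with $\psi\ge1$ on
the unit square, and set
\[
\Sigma_{ii'}=\iint\psi(x,y)\,G_i'(x+\theta_iy)\,G_{i'}'(x+\theta_{i'}y)\,dx\,dy .
\]
Clearly $|\Sigma_{ii'}|\le C_0\epsilon^{-2}$. For $i\ne i'$, the partial
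derivatives in the coordinates $x+\theta_iy$ and $x+\theta_{i'}y$ are
\[
\frac{\partial_y-\theta_{i'}\partial_x}{\theta_i-\theta_{i'}}
\qquad\text{and}\qquad
\frac{\partial_y-\theta_i\partial_x}{\theta_{i'}-\theta_i}.
\]
Integrating by parts once with each gives
$|\Sigma_{ii'}|\le C_0(\ell/w)^2|\theta_i-\theta_{i'}|^{-2}$. By Chebyshev's
inequality,
\[
\frac{|E\cap R|}{|R|}\le\frac4{k^2}\sum_{i,i'}|\Sigma_{ii'}|
\le\frac{C_0}{\epsilon^2k}\Big(1+\sum_{h\ge1}
\min\Big\{1,\Big(\frac{k\ell}{wh}\Big)^2\Big\}\Big).
\]
The last sum is at most $C_0k\ell/w$, which proves \eqref{avoid}.

\medskip
\emph{Step 2: the exceptional pairs at one scale.}
Fix an integer $\Lambda\ge2$ and a decreasing sequence $\rho_j>0$. For $j\ge1$
put
\[
\delta_j=2^{-j}/\Lambda,\qquad V_j=\{v:\ 2^{-j}\le|v|\le8\cdot2^{-j}\}.
\]
We use three terms.
\begin{itemize}
\item A time $s$ is a \emph{$j$-witness} for $v\in V_j$ if
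$|f(s'')-f(s')|>\rho_j$ whenever $|s'-s|\le\delta_j$ and
$|s''-s-v|\le\delta_j$.
\item A time $x$ is \emph{$j$-rough} if every $v\in V_j$ has a $j$-witness
within distance $\Lambda2^{-j}$ of $x$.
\item A pair $(t,\tau)$ is \emph{$j$-unresolved} if $|F(t+v)-F(t)|\le\rho_j$ for
some $v\in V_j$.
\end{itemize}
Let $\mathcal G_0$ be the grid of boxes of side $1$ and, for $j\ge1$, let
$\mathcal G_j$ be the grid of boxes of side $\delta_j/8$, all with a vertex at
the origin. These grids are nested. Let $B_j$ be the union of those boxes of
$\mathcal G_j$ that contain a $j$-unresolved pair $(t,\tau)$ for which
$t+i\tau$ is $j$-rough for at least $k/2$ indices. We claim that
\begin{equation}\label{cond}
|B_j\cap R|\le C_\Lambda\Big(2^{j'-j}+\frac1k\Big)|R|
\qquad\text{for all }R\in\mathcal G_{j'},\quad0\le j'<j,
\end{equation}
where $C_\Lambda$ depends only on $\Lambda$.

Choose at most $C_0\Lambda$ points $v^*\in V_j$ so that every $v\in V_j$ is
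within $\delta_j/4$ of one of them. Let $H(v^*)$ be the open
$\delta_j/4$-neighbourhood of the set of $j$-witnesses for $v^*$, and let $U$ be
the open $\delta_j$-neighbourhood of the set of $j$-rough times. These sets
satisfy the hypothesis of Step 1 with $\ell=2\Lambda2^{-j}$ and
$\epsilon=1/(4\Lambda^2)$.

Let $(t',\tau')\in B_j$. Take a pair $(t,\tau)$ in the same box and a shift $v$
as in the definitions, and take $v^*$ within $\delta_j/4$ of $v$. For each $i$,
the times $t'+i\tau'$ and $t+i\tau$ differ by less than $\delta_j/4$. So
$t'+i\tau'\in U$ for at least $k/2$ indices. If some $t'+i\tau'$ were in
$H(v^*)$, the witness property with $s'=t+i\tau$ and $s''=s'+v$ would give
$|F(t+v)-F(t)|>\rho_j$, a contradiction. Thus $B_j$ is covered by at most
$C_0\Lambda$ sets of the type treated in Step 1, and \eqref{cond} follows from
\eqref{avoid}.

\medskip
\emph{Step 3: counting close pairs.}
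Fix an integer $p\ge1$ and put $M=2^p$. The $m$-th \emph{block} is the set of
integers $j$ with $(m-1)p<j\le mp$. Let $Z_n(t,\tau)$ be the number of
$m\le n$ such that $(t,\tau)$ is $j$-unresolved for some $j$ in the $m$-th block.

Fix $\tau$. Let $S$ be a nonempty measurable subset of a unit interval such that
$F(S)$ has diameter at most $\rho_{np}$. Suppose that, for some $K\ge1$ and all
$1\le m\le n$,
\begin{equation}\label{branch}
\begin{array}{c}
\text{a closed interval of length $4M^{1-m}$ contains at most $K$ points of $S$}\\
\text{with mutual distances greater than $M^{-m}$.}
\end{array}
\end{equation}
We claim the following analogue of Kraft's inequality from coding theory:
\begin{equation}\label{kraft}
\int_SK^{-Z_n(t,\tau)}\,dt\le2M^{-n}.
\end{equation}

Let $S_m$ be a maximal subset of $S$ with mutual distances greater than
$M^{-m}$. Start from any $t_0\in S$ and, for $m=1,\dots,n$, choose $t_m$
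uniformly at random among the points of $S_m$ within $2M^{1-m}$ of $t_{m-1}$.
There are between $1$ and $K$ such candidates.

Fix $t\in S$ and suppose that $|t_{m-1}-t|\le M^{1-m}$, which is true for $m=1$.
By maximality, at least one candidate is within $M^{-m}$ of $t$. Suppose that
another candidate $s$ is not. Then $v=s-t$ satisfies $M^{-m}<|v|\le3M^{1-m}$, so
$v\in V_j$ for some $j$ in the $m$-th block, and
$|F(t+v)-F(t)|\le\rho_{np}\le\rho_j$. In that case $m$ is counted by $Z_n$.
Hence the conditional probability that $|t_m-t|\le M^{-m}$ is at least $1/K$ if
$m$ is counted, and equals $1$ otherwise. It follows that
\[
K^{-Z_n(t,\tau)}\le\mathbf P\big(|t_n-t|\le M^{-n}\big)\qquad(t\in S).
\]
The law of $t_n$ does not depend on $t$, so integration in $t$ gives
\eqref{kraft}.

\medskip
\emph{Step 4: consequences of uniform roughness.}
Rescale the signal so that $A=1$, and fix an integer $L$ with $aL^\alpha\ge3$.
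Rescaling time and amplitude together, we may also assume $\ell_*\ge8L$.

Let $0<v\le8$, let $J=[x,x+Lv]$, and put $\sigma=\max_{s\in J}|f(s+v)-f(s)|$.
Every point of $J$ is reached from $[x,x+v]$ in fewer than $L$ steps of length
$v$. Hence
\[
3v^\alpha\le a(Lv)^\alpha\le\osc_Jf\le v^\alpha+2L\sigma ,
\]
so $\sigma\ge v^\alpha/L$. Choose
\[
\rho_j=\frac{2^{-j\alpha}}{2L},\qquad \Lambda\ge8(L+1),\qquad\Lambda^\alpha>4L .
\]
For every $x$ and every $v\in V_j$, of either sign, we obtain a time $s$ within
$\Lambda2^{-j}$ of $x$ such that $|f(s+v)-f(s)|\ge2\rho_j$. It is a $j$-witness,
because $2\delta_j^\alpha<\rho_j$. So every time is $j$-rough, and
\emph{every $j$-unresolved pair lies in $B_j$}.

We next obtain \eqref{branch} with $K$ much smaller than $M$, by the standard
porosity argument. Let $S$ be as in Step 3 and fix $y\in f(S)$. Put
$\gamma=(a/4)^{1/\alpha}$ and fix an integer $Q>1/\gamma$. A closed interval $J$
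with $M^{-n}\le|J|\le4$ contains a time $s$ with $|f(s)-y|\ge a|J|^\alpha/2$. If
$|s'-s|<\gamma|J|$, then
\[
|f(s')-y|>\frac{a|J|^\alpha}4\ge\frac{3M^{-n\alpha}}{4L}>\rho_{np},
\]
so $s'\notin S$. Thus, when $J$ is cut into $Q$ equal closed parts, one of them
misses $S$.

Start from an interval of length $4M^{1-m}$ and repeat this subdivision $h$
times, where $h$ is least with $Q^h\ge4M$. The points of $S$ in the interval are
then covered by $(Q-1)^h$ intervals of length at most $M^{-m}$. Define $\eta>0$
by $Q^{1-\eta}=Q-1$. Since $Q^h<4QM$, condition \eqref{branch} holds with
\begin{equation}\label{K}
K=4QM^{1-\eta}.
\end{equation}
The constants $L,\Lambda,Q,\eta$ do not depend on $p$. We now fix $p$ so large
that
\begin{equation}\label{p}
\frac{C_\Lambda\,pK}{M-1}\le\frac13 .
\end{equation}

\medskip
\emph{Step 5: summing over the scales.}
Let $\langle\cdot\rangle$ denote the average over any one box of $\mathcal G_0$.
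By Step 4,
\begin{equation}\label{prod}
K^{Z_n}\le\prod_{m=1}^n\Big(1+K\sum_{(m-1)p<j\le mp}\one_{B_j}\Big).
\end{equation}
The terms of the expanded product are indexed by sequences $j_1<\dots<j_q$ lying
in distinct blocks. Write $j_l=m_lp-e_l$ with $0\le e_l<p$, and set
$j_0=m_0=e_0=0$. The set $B_{j_1}\cap\dots\cap B_{j_{l-1}}$ is a union of boxes
of $\mathcal G_{j_{l-1}}$. Repeated use of \eqref{cond} therefore gives
\[
\big\langle\one_{B_{j_1}}\cdots\one_{B_{j_q}}\big\rangle
\le\prod_{l=1}^qC_\Lambda\Big(2^{j_{l-1}-j_l}+\frac1k\Big)
\le\prod_{l=1}^qC_\Lambda\,2^{e_l-e_{l-1}}\Big(M^{m_{l-1}-m_l}+\frac Mk\Big).
\]
The factors $2^{e_l-e_{l-1}}$ telescope to $2^{e_q}\le M$. Summing over the $p$
values of each $e_l$, we find
\[
\langle K^{Z_n}\rangle\le M\sum_{q\ge0}\ \sum_{0<m_1<\dots<m_q\le n}\
\prod_{l=1}^q\Theta(m_l-m_{l-1}),\qquad
\Theta(h)=C_\Lambda pK\Big(M^{-h}+\frac Mk\Big).
\]
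Put $C_1=3C_\Lambda pKM$. We may assume $k\ge2C_1$, since for smaller $k$ the
first inequality in \eqref{main} is trivial once $C$ is large. Let
$z=1-C_1/k\ge1/2$. By \eqref{p}, $\sum_{h\ge1}\Theta(h)z^h\le1/3+1/3$. As
$z^{m_q}\ge z^n$, we conclude that
\begin{equation}\label{moment}
\langle K^{Z_n}\rangle\le Mz^{-n}\sum_{q\ge0}(2/3)^q=3Mz^{-n}.
\end{equation}

Now let $I$ have integer endpoints and length $T$. Put $r_n=\rho_{np}/2$ and
$\Omega(t)=K^{Z_n(t,\tau)}$, and let $\chi(t,t')$ be the indicator of
$|F(t)-F(t')|<r_n$. Applying \eqref{kraft} in each unit subinterval of $I$ gives
\begin{equation}\label{schur}
\int_I\frac{\chi(t,t')}{\Omega(t')}\,dt'\le2TM^{-n}\qquad\text{for every }t .
\end{equation}
We symmetrize as in Schur's test. Since $\chi$ is symmetric and $x+1/x\ge2$,
\[
c(r_n)\le\frac1{T^2}\int_I\!\int_I\chi(t,t')\,
\frac{\Omega(t)}{\Omega(t')}\,dt'\,dt
\le\frac{2M^{-n}}T\int_I\Omega(t)\,dt .
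\]
By \eqref{moment}, for every integer $e\ge0$,
\begin{equation}\label{avg}
k\int_{e/k}^{(e+1)/k}c(r_n)\,d\tau\le6M(Mz)^{-n}.
\end{equation}
This bound does not depend on $T$. By Fatou's lemma it also holds for the
infinite record.

In both cases the Borel--Cantelli lemma shows that, for almost every $\tau$,
$c(r_n)\le n^2(Mz)^{-n}$ for all large $n$. The function $c$ is monotone and
$r_n=M^{-n\alpha}/(4L)$, so
\[
\underline\nu_k\ge\frac{\ln(Mz)}{\alpha\ln M}
\ge\frac1\alpha-\frac{2C_1}{\alpha k\ln M}.
\]
Finally, every bounded record lies in one of the countably many intervals with
integer endpoints, and $|I|^2c(r)$ increases with $I$. This completes the
proof.\hfill$\square$

\bigskip
Proposition 1 covers every Weierstrass function
\begin{equation}\label{W}
W(t)=\sum_{n\ge0}b^{-\alpha n}\cos(b^nt+\varphi_n),
\end{equation}
for every real $b>1$ and every choice of phases. We recall the classical
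verification of \eqref{rough}. The H\"older bound follows by splitting the sum.
For the lower bound, take a Schwartz function $\phi$ such that
$\int\phi(u)e^{i\xi u}du$ equals $1$ at $\xi=1$ and vanishes for
$\xi\notin(1/b,b)$. Then
\[
\Big|\int\big(W(x+b^{-n}u)-W(x)\big)\phi(u)\,du\Big|=\tfrac12b^{-\alpha n}.
\]
By the H\"older bound, the region $|u|>u_0$ contributes at most half of this if
$u_0$ is a large constant. So the oscillation of $W$ within distance
$u_0b^{-n}$ of $x$ is at least $b^{-\alpha n}/(4\|\phi\|_1)$.

We now show that the rate $1/k$, the exclusion of a null set of lags, and the
lower bound in \eqref{rough} are all sharp.

\bigskip\noindent
\textbf{Proposition 2}\quad\emph{Let $0<\alpha<1$ and $I=[0,1]$.}

\emph{(a) There are a uniformly rough scalar signal with exponent $\alpha$ and a
constant $c_0>0$ such that $\overline\nu_k\le1/\alpha-c_0/k$ for every $k$ and
almost every $\tau$. For the same signal, the lags with
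$\sup_k\overline\nu_k<1/\alpha$ form a set of Hausdorff dimension one.}

\emph{(b) Let $\omega$ be any positive nondecreasing function with
$\omega(0+)=0$. There is a scalar signal with
$\omega(|J|)|J|^\alpha\le\osc_Jf\le A|J|^\alpha$ on all short intervals, such
that $\overline\nu_k=0$ for every $k$ and every $\tau$.}

\bigskip\noindent
Proof. In both parts we use Jensen's inequality,
$\ln c(r)\ge\int_0^1\ln\mu(t,r)\,dt$.

(a) Choose an integer $q\ge2$ such that $b=q+2$ satisfies
$\beta=\ln q/\ln b>\alpha$. We use a self-affine function of the type studied by
K\^ono [17]. Let $P:[0,1]\to[0,1]$ be the continuous function with $P(0)=0$,
$P(1)=1$ and, for $0\le x\le1$,
\[
P\Big(\frac xb\Big)=\frac{P(x)}q,\qquad
P\Big(\frac{1+x}b\Big)=\frac{1-P(x)}q,\qquad
P\Big(\frac{l+x}b\Big)=\frac{l-2+P(x)}q\quad(2\le l<b).
\]
It exists by the contraction principle. Extend it by $P(t+1)=P(t)+1$. Its
oscillation on each $b$-adic interval of length $b^{-n}$ is $q^{-n}$, so $P$ is
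uniformly rough with exponent $\beta$. Let $W$ be the function \eqref{W} with
base $2$, zero phases and exponent $\alpha/\beta$. Then $f(t)=W(2\pi P(t))$ is
uniformly rough with exponent $\alpha$.

The rules for $l=0$ and $l=2$ have the same right-hand side. Hence changing any
base-$b$ digit after the point from $0$ to $2$ leaves $P$, and so $f$,
unchanged. Call $n\ge1$ \emph{free} for $t$ if the fractional parts satisfy
\[
\{b^{n-1}t\}<\frac1{2b},\qquad\{b^{n-1}\tau\}<\frac1{2bk}.
\]
Then the $n$-th digit of $t+i\tau$ is $0$ for all $i<k$. Adding $2b^{-n}$ to $t$
for any set of free indices $n\le N$ therefore leaves $F(t)$ unchanged. The
resulting times lie in distinct $b$-adic intervals of length $b^{-N}$. If
$N'(t)$ indices $n\le N$ are free, it follows that
\[
\mu(t,2Ab^{-\alpha N})\ge2^{N'(t)}b^{-N}.
\]
Let $\zeta$ be the lower density of the set of $n$ with
$\{b^{n-1}\tau\}<1/(2bk)$. Jensen's inequality gives
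\[
\overline\nu_k\le\frac1\alpha\Big(1-\frac{\zeta\ln2}{2b\ln b}\Big).
\]
Almost every $\tau$ is normal in base $b$, and then $\zeta=1/(2bk)$. This proves
the first assertion.

For the second, fix $0<\theta<1$. Consider the lags whose digits vanish at all
positions $n$ with $l^2<n\le l^2+2\theta l$, $l=1,2,\dots$ These positions have
density $\theta$ and come in runs whose lengths tend to infinity. Hence
$\zeta\ge\theta$ for every $k$. The set of such lags has Hausdorff dimension
$1-\theta$, the density of the unrestricted digits [18, Ch.~1]. Let
$\theta\to0$.

\medskip
(b) Fix $\beta\in(\alpha,1)$. Let $\phi$ be the even $1$-periodic function that
rises from $0$ to $1$ on $[0,1/2]$ as the staircase of a symmetric two-piece
Cantor set of dimension $\beta$. It is $\beta$-H\"older and locally constant off
a closed periodic set $E$, whose $s$-neighbourhood has measure $O(s^{1-\beta})$
per period. Take even integers $b_1\le b_2\le\dots$ tending to infinity, with
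$b_1$ large and $b_n\le b_1+2n$. Put
\[
\lambda_1=1,\qquad\lambda_{n+1}=b_n\lambda_n,\qquad
f(t)=\sum_{n\ge1}\lambda_n^{-\alpha}\phi(\lambda_nt).
\]
The $n$-th term has increments
$O(\lambda_n^{-\alpha}\min\{1,(\lambda_n|v|)^\beta\})$ over a shift $v$. Summing,
we see that $f$ is $\alpha$-H\"older.

Compare $f$ at a multiple of $1/\lambda_n$ and at the time $1/(2\lambda_n)$
later. The terms after the $n$-th vanish at both times, and the $n$-th changes
by $\lambda_n^{-\alpha}$. The earlier terms change in total by
$O(\lambda_n^{-\alpha}\sum_{h\ge1}b_1^{-h(\beta-\alpha)})$, which is at most
$\lambda_n^{-\alpha}/2$ when $b_1$ is large. Consequently
\[
\osc_Jf\ge\tfrac12\lambda_{n+1}^{-\alpha}\ge\tfrac12(2b_n)^{-\alpha}|J|^\alpha
\qquad\text{if }\ 2/\lambda_{n+1}\le|J|<2/\lambda_n .
\]
Here $|J|\le2^{2-n}$. We obtain the required lower bound by letting $b_n$ grow so
slowly that $\frac12(2b_n)^{-\alpha}\ge\omega(2^{2-n})$ for large $n$.

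Fix $k$ and $\tau$, and put $\epsilon_n=1/\ln b_n$. Now call $n$ \emph{free} for
$t$ if
\[
\operatorname{dist}\big(\lambda_l(t+i\tau),E\big)>2\epsilon_n\lambda_l/\lambda_n
\qquad\text{for all }l\le n\text{ and }i<k .
\]
The set of $t\in[0,1]$ for which $n$ is not free has measure
$O(k\epsilon_n^{1-\beta})$, which tends to zero. Consider the shifts
$u=\sum p_n/\lambda_{n+1}$, where the sum is over the free $n\le N$ and the $p_n$
are integers with $0\le p_n\le\epsilon_nb_n$.

We claim that $F(t+u)=F(t)$. For the $l$-th term of the series, the part of $u$
with $n<l$ is a multiple of the period. The rest of $u$ is either zero or at
most $2\epsilon_{n^*}/\lambda_{n^*}$, where $n^*$ is the first free index with
$n^*\ge l$. It therefore moves no point $\lambda_l(t+i\tau)$ as far as $E$, and
the term is unchanged.

These shifts are distinct multiples of $1/\lambda_{N+1}$ in $[0,1)$, and $F$ has
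period $1$. Hence
\[
\mu(t,2A\lambda_{N+1}^{-\alpha})\ge\lambda_{N+1}^{-1}
\prod_{n\le N,\ n\text{ free}}\epsilon_nb_n .
\]
Since $\ln(\epsilon_nb_n)\sim\ln b_n$ and $\ln\lambda_{N+1}=\sum_{n\le N}\ln b_n$,
Jensen's inequality gives
$\ln c(2A\lambda_{N+1}^{-\alpha})\ge-o(\ln\lambda_{N+1})$. As
$\ln\lambda_{N+1}/\ln\lambda_N\to1$, we conclude that
$\overline\nu_k=0$.\hfill$\square$

\bigskip
Random signals usually satisfy \eqref{rough} only at most scales, and with
fluctuating amplitudes. The limit $1/\alpha$ survives in this setting for the
pointwise dimensions
\[
\underline D_k(t,\tau)=\liminf_{r\to0}\frac{\ln\mu(t,r)}{\ln r},\qquad
\overline D_k(t,\tau)=\limsup_{r\to0}\frac{\ln\mu(t,r)}{\ln r}.
\]
We state the hypothesis in terms of magnifications, as is customary in fractal
geometry [19]. Given amplitudes $\sigma_j>0$, put
\[
Y_j(u)=\sigma_j^{-1}\big(f(x+2^{-j}u)-f(x)\big).
\]
We regard $Y_j$ as an element of $C(\R,\R^d)$ with locally uniform convergence.
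A function is \emph{aperiodic} if it has no nonzero period; in particular it is
not constant. We say that $f$ \emph{scales with exponent $\alpha$ at $x$} if
amplitudes $\sigma_j=2^{-\alpha j+o(j)}$ can be chosen with the following
property. For each $\epsilon>0$ there is a compact set $\mathcal K$ of aperiodic
functions such that $Y_j\in\mathcal K$ for a set of $j$ of lower density at
least $1-\epsilon$.

\bigskip\noindent
\textbf{Proposition 3}\quad\emph{Let $I=[0,1]$ and $\alpha>0$. Let $f$ be a
continuous random signal on $\R$ with stationary increments which almost surely
scales with exponent $\alpha$ at $0$. Then almost surely, for almost every
$(t,\tau)\in I\times(0,\infty)$,
\[
\lim_{k\to\infty}\underline D_k(t,\tau)=
\lim_{k\to\infty}\overline D_k(t,\tau)=\frac1\alpha .
\]
The hypothesis holds for every continuous $\alpha$-self-similar process with
stationary increments that is almost surely nonconstant.}

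\bigskip\noindent
Proof. Fix $\beta>\alpha$ and use Steps 1--3 with $\rho_j=2^{-\beta j}$ and
$p=1$. Condition \eqref{branch} then holds for every set, with $K=8$.

Let $\Delta_\Lambda(x)$ be the upper density of the set of $j$ for which $x$ is
not $j$-rough. We first show that $\Delta_\Lambda(0)\to0$ almost surely as
$\Lambda\to\infty$. For $1\le|v|\le8$ put
\[
\Gamma_\Lambda(Y,v)=\max_{|s|\le\Lambda}\ \min\big\{|Y(s'')-Y(s')|:\
|s'-s|\le1/\Lambda,\ |s''-s-v|\le1/\Lambda\big\}.
\]
The time $0$ is $j$-rough exactly when $\sigma_j\Gamma_\Lambda(Y_j,v)>\rho_j$
for all such $v$. The function $\Gamma_\Lambda$ is continuous in $(Y,v)$ and
nondecreasing in $\Lambda$. If $Y$ is aperiodic, $\Gamma_\Lambda(Y,v)>0$ for
large $\Lambda$. By compactness, for large $\Lambda$ it has a positive minimum on
$\mathcal K\times\{1\le|v|\le8\}$. Since $\rho_j/\sigma_j\to0$, we get
$\Delta_\Lambda(0)\le\epsilon$ for large $\Lambda$. By stationarity of the
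increments and bounded convergence,
\begin{equation}\label{Delta}
\mathbf E\,\Delta_\Lambda(x)=\mathbf E\,\Delta_\Lambda(0)\longrightarrow0
\qquad(\Lambda\to\infty).
\end{equation}

Now fix a path. Integrate \eqref{schur} in $t$, with $T=1$, and use the symmetry
of $\chi$. This gives $\int_I\mu(t,r_n)8^{-Z_n}dt\le2^{1-n}$. So for almost every
$t$ we have $\mu(t,r_n)\le n^22^{-n}8^{Z_n}$ for large $n$, and therefore
\begin{equation}\label{pt}
\beta\,\underline D_k\ge1-3\limsup_{n\to\infty}Z_n/n .
\end{equation}

To bound $Z_n$, give a box of $\mathcal G_0$ its normalized Lebesgue measure and
fix $h\ge1$. As $j>h$ runs through a residue class modulo $h$, the functions
\[
\one_{B_j}-\big(\text{conditional mean of $\one_{B_j}$ given }\mathcal G_{j-h}\big)
\]
are bounded martingale differences. Their averages tend to zero almost
everywhere. By \eqref{cond}, the conditional means are at most
$C_\Lambda(2^{-h}+1/k)$. Letting $h\to\infty$, we see that almost every pair
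lies in $B_j$ for a set of $j$ of upper density at most $C_\Lambda/k$.

If a $j$-unresolved pair is outside $B_j$, then more than $k/2$ of its times
$t+i\tau$ are not $j$-rough. So \eqref{pt} yields, for almost every $(t,\tau)$,
\[
1-\beta\,\underline D_k(t,\tau)\le\frac{3C_\Lambda}k+
\frac6k\sum_{i<k}\Delta_\Lambda(t+i\tau).
\]
Adding a coordinate can only decrease $\mu(t,r)$, so $\underline D_k$ increases
to a limit $D_\infty$. By Fubini's theorem, for almost every $(t,\tau)$,
\[
\mathbf E\,(1-\beta D_\infty)_+\le3C_\Lambda/k+6\,\mathbf E\,\Delta_\Lambda(0).
\]
Let $k\to\infty$, then $\Lambda\to\infty$ using \eqref{Delta}, and then
$\beta\downarrow\alpha$ along a sequence. We obtain $D_\infty\ge1/\alpha$.

For the upper bound, fix $k$, $\tau$ and $t\in(0,1)$, and let
$\epsilon<1/(2k)$. Almost surely $f$ scales with exponent $\alpha$ at all the
times $t+i\tau$. Compact sets of functions are uniformly bounded on $[-1,1]$.
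Hence, for all $j$ outside a set of upper density at most $k\epsilon$,
\[
\sup_{|u|\le2^{-j}}|F(t+u)-F(t)|\le2^{-\alpha j+o(j)}.
\]
For each large $n$ there is such a $j$ between $n$ and $n/(1-2k\epsilon)$. Thus
$\mu(t,2^{-\alpha n+o(n)})\ge2^{-n/(1-2k\epsilon)}$. Letting $\epsilon\to0$ gives
$\overline D_k\le1/\alpha$, and Fubini's theorem finishes the proof of the limit.

Finally, let $f$ be $\alpha$-self-similar, and take $x=0$ and
$\sigma_j=2^{-\alpha j}$. The sequence $(Y_j)$ is stationary. A nonconstant
continuous function has a least positive period $\Pi\in(0,\infty]$, where
$\Pi=\infty$ means that it is aperiodic. The least period of $Y_1$ is twice that
of $Y_0$ and has the same law, so $Y_0$ is almost surely aperiodic. The
aperiodic functions form a Borel subset of a Polish space. Hence there are
increasing compact sets $\mathcal K_q$ of aperiodic functions with
$\mathbf P(Y_0\in\mathcal K_q)\to1$. By Birkhoff's theorem, the set
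$\{j:Y_j\in\mathcal K_q\}$ has a density, whose mean is
$\mathbf P(Y_0\in\mathcal K_q)$. These densities increase with $q$, so they tend
to $1$ almost surely.\hfill$\square$

\bigskip
These propositions determine the sense in which irregularity forces a large
dimension. The inequality proposed in [5] holds for every uniformly rough
signal, on the attractor as well as on a bounded record, once it is read in
delay coordinates and in the limit $k\to\infty$. It fails if the lower bound in
\eqref{rough} is weakened by any factor tending to zero. With
$\omega(\ell)=1/\ln(1/\ell)$ for small $\ell$, Proposition 2(b) gives a signal
whose pointwise H\"older exponent is $\alpha$ everywhere and whose correlation
dimension is zero in every embedding.

On a bounded record the limit is exactly $1/\alpha$. The Hausdorff and box
dimensions of the curve $F(I)$ lie between $\underline\nu_k$ and $1/\alpha$, so
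they have the same limit. The saturation found in [6] thus requires neither
random phases nor a power-law spectrum. The simplest random example is Brownian
motion, for which Proposition 3 returns the familiar value $2$. The same value is
obtained for every other nonconstant continuous process with stationary
increments that is self-similar with exponent $1/2$, with no assumption of
Gaussianity, independence, moments or densities. Proposition 3 concerns pointwise
dimensions; we do not claim it for the correlation dimension.

A natural application is to fully developed turbulence. Kolmogorov's theory
models the velocity, in the limit of infinite Reynolds number, by a signal whose
increments are self-similar with exponent $1/3$ [20]. For every nonconstant
continuous signal with stationary increments of this kind, the pointwise
dimension of the delay reconstruction tends to $3$. If instead the signal is
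uniformly rough with exponent $1/3$, the correlation dimension of its
reconstructed attractor is at least $3-C/k$. Proposition 3 also allows
intermittent amplitudes, and gives the limit $1/h$ when the scaling exponent at a
typical time is $h$. The number $3$ anticipated in [5] is therefore correct under
these scaling hypotheses, as a statement about delay space. Whether solutions of
the Navier--Stokes equations satisfy them in the inviscid limit is a separate
question, which is not addressed here.

\bigskip
\begin{center}\rule{0.3\textwidth}{0.4pt}\end{center}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item E. N. Lorenz, J. Atmos. Sci. \textbf{20}, 130 (1963).
\item D. Ruelle and F. Takens, Commun. Math. Phys. \textbf{20}, 167 (1971).
\item P. Grassberger and I. Procaccia, Physica D \textbf{9}, 189 (1983).
\item F. Takens, in Lecture Notes in Mathematics \textbf{898} (Springer, 1981),
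p.~366.
\item J. Bellazzini, \emph{H\"older regularity and chaotic attractors},
arXiv:nlin/0104013.
\item A. R. Osborne and A. Provenzale, Physica D \textbf{35}, 357 (1989).
\item J. Theiler, Phys. Lett. A \textbf{155}, 480 (1991).
\item J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed. (Cambridge
University Press, 1985).
\item K. Falconer and Y. Xiao, Adv. Math. \textbf{252}, 492 (2014).
\item T. D. Sauer and J. A. Yorke, Ergodic Theory Dynam. Systems \textbf{17},
941 (1997).
\item B. R. Hunt and V. Yu. Kaloshin, Nonlinearity \textbf{10}, 1031 (1997).
\item F. Bayart and Y. Heurteaux, \emph{On the Hausdorff dimension of graphs of
prevalent continuous functions on compact sets}, arXiv:1112.1931.
\item L. Galeati and M. Gubinelli, \emph{Prevalence of $\rho$-irregularity and
related properties}, arXiv:2004.00872.
\item R. Anttila, B. B\'ar\'any and A. K\"aenm\"aki, \emph{Level sets of
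prevalent H\"older functions}, arXiv:2402.08520.
\item W. Shen, Math. Z. \textbf{289}, 223 (2018).
\item F. Przytycki and M. Urba\'nski, Studia Math. \textbf{93}, 155 (1989).
\item N. K\^ono, Japan J. Appl. Math. \textbf{3}, 259 (1986).
\item C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}
(Cambridge University Press, 2017).
\item M. Hochman, \emph{Dynamics on fractals and fractal distributions},
arXiv:1008.3731.
\item U. Frisch, \emph{Turbulence: The Legacy of A. N. Kolmogorov} (Cambridge
University Press, 1995).
\end{enumerate}}

\end{document}
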